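\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of energy discontinuity]{A Short Proof of Energy
Discontinuity of the Lyapunov Exponent for Quasiperiodic Gevrey Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

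\begin{document}

\begin{abstract}
Xu and Zhang recently showed that the Lyapunov exponent of a quasiperiodic
Schr\"odinger operator with a fixed Gevrey potential can be discontinuous in
the energy. Their theorem covers every frequency with Diophantine exponent
\(\tau\geq1\), every Gevrey index \(\mathfrak s>1+\tau\), and every large
coupling \(\lambda\). We give a short, self-contained proof of the full
theorem. We prescribe the local eigenvalue as a function of the phase, taking
it to be a smooth staircase, and solve for the potential. Each step of the
induction is one Neumann series in a basis of approximate eigenvectors from
the earlier steps. The resulting Lyapunov exponent is at least
\(\log\lambda-C\) at energy \(0\), and at most
\(\frac{191}{192}\log\lambda+C\) along a sequence of energies decreasing
to \(0\).
\end{abstract}

\maketitle

\section{Introduction and main result}

Let \(\T=\R/\Z\), and let \(|x|\) be the distance from \(x\in\T\) to \(0\). We
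regard the irrational frequency \(\alpha\) as a point of \(\T\), so that
\(|k\alpha|\) is a distance to the nearest integer. A continuous function
\(v\colon\T\to\R\) and a coupling \(\lambda>1\) determine the operators
\[
(H_{\alpha,\lambda v,x}u)_k=u_{k+1}+u_{k-1}+\lambda v(x+k\alpha)u_k,
\qquad x\in\T,
\]
on \(\ell^2(\Z)\). Their transfer matrices at energy \(E\in\R\) are
\[
A_{v,E}(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix},
\qquad
A^{(N)}_{v,E}(x)=A_{v,E}(x+(N-1)\alpha)\cdots A_{v,E}(x),
\]
and their Lyapunov exponent is
\begin{equation}\label{eqLE}
L_v(E)=\lim_{N\to\infty}\frac1N\int_\T\log\|A^{(N)}_{v,E}(x)\|\,dx
=\inf_{N\geq1}\frac1N\int_\T\log\|A^{(N)}_{v,E}(x)\|\,dx .
\end{equation}
Here \(\|\cdot\|\) without a subscript is the Euclidean norm on \(\R^2\) or
the associated operator norm.

\begin{definition}
Let \(\mathfrak s>1\). A smooth function \(f\) belongs to the Gevrey class
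\(G^{\mathfrak s}\) if there are \(C,K>0\) with
\(\sup|f^{(r)}|\leq CK^r(r!)^{\mathfrak s}\) for all \(r\geq0\).
\end{definition}

We assume that, for some \(\gamma>0\) and \(\tau\geq1\),
\begin{equation}\label{eqDC}
|k\alpha|\geq\gamma k^{-\tau},\qquad k=1,2,\ldots.
\end{equation}
The purpose of this paper is to give a simpler proof of the following theorem
of Xu and Zhang \cite[Theorem~1.2]{XZ}.

\begin{theorem}\label{thm}
Suppose that \(\alpha\) satisfies \eqref{eqDC} and that
\(\mathfrak s>1+\tau\). For all sufficiently large \(\lambda\) there are
\(v=v_\lambda\in G^{\mathfrak s}(\T,\R)\), with \(\sup|v|\leq2\), and energies
\(E_j\downarrow0\) such that
\[
L_v(0)\geq(1-\varepsilon_\lambda)\log\lambda,
\qquad
\sup_{j\geq1}L_v(E_j)\leq(1-c_*)\log\lambda,
\]
where \(c_*=1/200\) and \(\varepsilon_\lambda=C/\log\lambda\), with \(C\)
independent of \(\lambda\). Thus \(L_v\) is discontinuous at \(E=0\). For
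frequencies of bounded type one may take \(\tau=1\), so that every
\(\mathfrak s>2\) is allowed.
\end{theorem}

The proof gives slightly more than \cite{XZ}, where \(c_*=1/8192\) and the
Gevrey parameter \(K\) depends on \(\lambda\). Here \(K\) is fixed, and
\(v_\lambda\) converges in a fixed Gevrey norm, at rate \(\lambda^{-2}\), to
an explicit function (Corollary~\ref{cor}). The range of \(\mathfrak s\) is
the same as in \cite{XZ}.

\subsection*{Context and related results}

Bourgain--Jitomirskaya \cite{BJ} proved that \(L_v\) is continuous when \(v\)
is analytic. Over Diophantine rotations, continuity persists in
\(G^{\mathfrak s}\) for \(\mathfrak s<2\); see Klein \cite{Klein},
Cheng--Ge--You--Zhou \cite{CGYZ}, and Wang \cite{Wang}. Discontinuity with
respect to the cocycle was found by Wang--You \cite{WY} in \(C^\infty\), by
Ge--Wang--You--Zhao \cite{GWYZ} in \(G^{\mathfrak s}\) for \(\mathfrak s>2\)
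and bounded type, and by Liang--Tao--You \cite{LTY} for
\(\mathfrak s>1+\tau\). Discontinuity in the energy was known for
limit-periodic potentials \cite{DGK}. For quasiperiodic Gevrey potentials,
the only earlier proof known to us is that of \cite{XZ}.

Several ingredients below come from this line of work. A flat critical point,
and the cancellation of two hyperbolic blocks over an interval of phases, go
back to \cite{WY,GWYZ}. Intervals adapted to the continued fraction of
\(\alpha\) are used in \cite{LTY}. From \cite{XZ} we take the plateaus at
energies tending to zero, the window \(1/(\mathfrak s-1)<\nu<1/\tau\) for the
flatness exponent, cutoffs of an intermediate Gevrey index, and the fact that
a correction inside a return interval is invisible between returns.

Our point of view, in which the eigenvalues are prescribed and the potential
is the unknown, is that of Craig \cite{Craig} and P\"oschel \cite{Poschel}.
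Building approximate eigenvectors from those of earlier scales is a familiar
device, used for example by Sinai \cite{Sinai}. Flat pieces of a potential
were shown to produce spikes in the density of states in \cite{KKPS}. None of
the results of these papers is needed in the proof.

\subsection*{Strategy of the proof}

The argument of \cite{XZ} follows the singular directions of return blocks,
with their energy derivatives, through all scales. It interpolates between
one condition at energy \(0\) and another at each resonant energy. We replace
both conditions by a single one, which needs neither singular directions nor
derivatives in \(E\).

\smallskip
\noindent\textbf{1. A prescribed eigenvalue function.}
We fix a Gevrey function \(h\geq0\) that vanishes only at \(0\) and is
constant on a fixed proportion of each dyadic shell. Let \(q_n\) be the
continued-fraction denominators of \(\alpha\). For \(|x|\lesssim1/q_n\), we
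arrange that \(H_{\alpha,\lambda v,x}\) has an approximate eigenvector with
eigenvalue \(\lambda h(x)\), supported in \(|k|<q_n\), with error
\((C/\lambda)^{q_n}\) up to a factor \(\lambda\).

\smallskip
\noindent\textbf{2. One matrix identity.}
To find this vector we invert a Dirichlet matrix \(M\) on \(0<k<q_n\), and
another on \(-q_n<k<0\). Each site of the box already carries an approximate
eigenvector from an earlier scale, and that vector fits inside the box. Using
these vectors as the columns of \(\Psi\) gives
\[
M\Psi=\Phi D,\qquad D=\diag\bigl(h(x+k\alpha)-h(x)\bigr),
\]
with \(\Psi\) and \(\Phi\) close to the identity. This bounds \(M^{-1}\) and
\(1/\det M\) in Gevrey norm, which closes the induction.

\smallskip
\noindent\textbf{3. Both Lyapunov bounds from the same vectors.}
At \(x=0\) the energy is \(0\), and the decay of the vector forces a large
transfer matrix. On a plateau of \(h\), a set of phases of measure
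\(\gtrsim1/q_n\) shares one energy, and decay in both directions forces a
cancellation.

\section{Pointwise Gevrey calculus}

Since \(\mathfrak s>1+\tau\), we can fix \(\nu\) and \(\sigma\) with
\begin{equation}\label{eqnu}
\frac1{\mathfrak s-1}<\nu<\frac1\tau\leq1,
\qquad \sigma:=\mathfrak s-\frac1\nu>1 .
\end{equation}
Since \(\sigma>1\), there is an even function \(\chi\in G^\sigma(\R)\) with
\(0\leq\chi\leq1\), equal to \(1\) on \([-1,1]\) and to \(0\) outside
\((-\frac32,\frac32)\) \cite[Sections~1.3--1.4]{Hormander}. We fix one.

\begin{remark}[Convention on constants]
All constants depend only on \(\gamma,\tau,\mathfrak s\) and the choices just
made, and never on \(\lambda\) or the scale. The value of \(C\) may change
between occurrences, whereas \(K,K_0,C_0,C_1\) are fixed once chosen.
\end{remark}

For \(a\geq1\), \(K>0\) and a function \(f\) that is smooth near \(x\), put
\[
\|f\|_x^{a,K}=\sum_{r\geq0}\frac{|f^{(r)}(x)|}{K^r(r!)^a}.
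\]
The norm of a vector-valued function is the sum of the norms of its entries.
The norm of a matrix-valued function is the largest norm of a column.

\begin{lemma}\label{lemalg}
Each norm \(\|\cdot\|_x=\|\cdot\|_x^{a,K}\) is submultiplicative for scalar,
matrix and matrix--vector products. Moreover, for a \(d\times d\)
matrix-valued function \(X\) and a scalar function \(f\):
\begin{enumerate}[label=\textup{(\alph*)}]
\item if \(\|X-\Id\|_x\leq\delta<1\), then \(X\) is invertible near \(x\) and
\(\|X^{-1}\|_x\leq(1-\delta)^{-1}\);
\item \(\|\det X\|_x\leq\|X\|_x^d\);
\item \(\|e^f\|_x\leq\exp\bigl(f(x)+\|f-f(x)\|_x\bigr)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Taking the Taylor series at \(x\) is a ring homomorphism. It carries our norm
to the norm \(\sum_r|c_r|K^{-r}(r!)^{1-a}\) on formal power series
\(\sum_rc_rt^r\). The series of finite norm form a Banach algebra, because
\((i+j)!\geq i!\,j!\). Parts (a) and (c) follow from the Neumann and
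exponential series. Expanding the determinant bounds its norm by the product
of the column norms, which gives (b).
\end{proof}

\begin{lemma}\label{lemcut}
There is \(K\geq1\) such that, for all \(t\geq1\) and \(x\in\R\),
\[
\|\chi(t\,\cdot)\|_x^{\mathfrak s,K}\leq2e^{t^\nu},
\qquad
\bigl\|e^{\pm t^\nu\chi(t\,\cdot)}\bigr\|_x^{\mathfrak s,K}
\leq\exp\bigl(\pm t^\nu\chi(tx)+t^\nu/8\bigr).
\]
\end{lemma}

\begin{proof}
Choose \(K_0\) with
\(\sum_{r\geq1}K_0^{-r}(r!)^{-\sigma}\sup|\chi^{(r)}|\leq1/16\). Then
\(\|\chi(t\,\cdot)-\chi(tx)\|_x^{\sigma,K_0t}\leq1/16\). In the norm
\(\|\cdot\|_x^{\sigma,K_0t}\), the function \(\chi(t\,\cdot)\) is therefore
bounded by \(2\), and Lemma~\ref{lemalg}(c) bounds the two exponentials by
\(\exp(\pm t^\nu\chi(tx)+t^\nu/16)\).

Now choose \(K\geq1\) with \((K_0/K)^\nu\leq\nu/16\). As
\(\mathfrak s-\sigma=1/\nu\), for every \(r\geq0\) we have
\[
\frac{(K_0t)^r(r!)^\sigma}{K^r(r!)^{\mathfrak s}}
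=\Bigl(\frac{(K_0t/K)^{\nu r}}{r!}\Bigr)^{1/\nu}
\leq\exp\bigl(\nu^{-1}(K_0t/K)^\nu\bigr)\leq e^{t^\nu/16}.
\]
Hence \(\|f\|_x^{\mathfrak s,K}\leq e^{t^\nu/16}\|f\|_x^{\sigma,K_0t}\) for
every \(f\), and both bounds follow.
\end{proof}

From now on \(K\) is fixed, \(\|f\|_x\) means \(\|f\|_x^{\mathfrak s,K}\), and
\(\|f\|_G=\sup_{x\in\T}\|f\|_x\). The smooth functions on \(\T\) with
\(\|f\|_G<\infty\) form a Banach space contained in \(G^{\mathfrak s}\).

\section{Continued-fraction scales and a staircase profile}

\subsection{Nested intervals}

Let \(1=q_0<q_1<\cdots\) be the continued-fraction denominators of
\(|\alpha|\in(0,\frac12)\), and set \(\rho_n=|q_{n-1}\alpha|\) for
\(n\geq1\). The sequence \(\rho_n\) decreases to \(0\), and the classical
properties of convergents \cite{Khinchin} give
\begin{equation}\label{eqCF}
|k\alpha|\geq\rho_n\quad(0<|k|<q_n),
\qquad \rho_n>\frac1{2q_n},
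\qquad \rho_{n+2}<\frac{\rho_n}2 .
\end{equation}
The Diophantine condition will be used only through the bound
\begin{equation}\label{eqloss}
\rho_{n+1}^{-\nu}\leq\gamma^{-\nu}q_n^{\tau\nu}\leq Cq_n,\qquad n\geq0 .
\end{equation}
Put \(I_0=J_0=\T\) and, for \(n\geq1\),
\[
J_n=\{|x|<\rho_n/8\},\qquad I_n=\{|x|<\rho_n/5\},\qquad
\chi_n(x)=\chi(8x/\rho_n)\quad(|x|\leq\tfrac12).
\]
Both sequences of intervals are decreasing. The cutoff \(\chi_n\) equals
\(1\) on \(J_n\) and has compact support in \(I_n\).

\begin{lemma}\label{lemgeo}
Let \(n\geq1\), \(x\in I_n\), \(0<|k|<q_n\), and \(z=x+k\alpha\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have \(|z|>\frac45|k\alpha|\geq\frac45\rho_n>4|x|\). In particular,
\(z\notin I_n\).
\item If \(z\in J_m\), then \(m<n\) and \(q_m\leq|k|\leq q_n-q_m\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because \(|x|<\rho_n/5\leq|k\alpha|/5\). It also gives \(m<n\)
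in (b), and the rest of (b) is trivial for \(m=0\). For \(1\leq m<n\), we have
\(\rho_{n+1}\leq\rho_{m+2}<\rho_m/2\), and so
\[
|k\alpha|\leq|z|+|x|<\bigl(\tfrac18+\tfrac15\bigr)\rho_m,
\qquad
\bigl|(q_n-|k|)\alpha\bigr|\leq\rho_{n+1}+|k\alpha|<\rho_m .
\]
By \eqref{eqCF}, the positive integers \(|k|\) and \(q_n-|k|\) are both at
least \(q_m\).
\end{proof}

\subsection{The profile and its plateaus}

Define \(h\colon\T\to[0,1]\) by \(h(0)=0\) and
\[
h(x)=\exp\Bigl(-\sum_{i\geq2}2^{i\nu}\chi(2^ix)\Bigr),
\qquad 0<|x|\leq\tfrac12 .
\]
Note that \(h=1\) for \(|x|\geq3/8\). For \(j\geq2\), let
\(a_j=\sum_{2\leq i<j}2^{i\nu}\). Then
\begin{equation}\label{eqplat}
h=e^{-a_j}\quad\text{on}\quad
P_j:=\bigl\{\tfrac32\,2^{-j}<|x|<2^{1-j}\bigr\},
\qquad \Leb(P_j)=2^{-j}.
\end{equation}

\begin{lemma}\label{lemh}
The function \(h\) is smooth, and \(\|h\|_G\leq2\). For \(z\neq0\),
\[
\|1/h\|_z\leq\exp(C|z|^{-\nu}),
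\qquad\text{and}\qquad
\|h\|_x\,\|1/h\|_z\leq\tfrac45\quad\text{if }|z|>4|x| .
\]
\end{lemma}

\begin{proof}
For \(x\neq0\), let \(j=j(x)\) be the least integer \(j\geq2\) with
\(2^{-j}\leq|x|\). Near \(x\) we have
\(h=e^{-a_j}\exp(-2^{j\nu}\chi(2^j\,\cdot))\), so Lemma~\ref{lemcut} gives
\begin{equation}\label{eqh}
\|h\|_x\leq\exp(-a_j+2^{j\nu}/8),
\qquad
\|1/h\|_x\leq\exp(a_{j+1}+2^{j\nu}/8).
\end{equation}
If \(j=2\), the first bound is at most \(e^{1/2}\). If \(j\geq3\), then
\(a_j\geq2^{(j-1)\nu}\geq2^{j\nu}/2\), and it is at most
\(\exp(-\frac38\,2^{j\nu})\). Thus every derivative of \(h\) tends to \(0\) at
the origin. It follows that \(h\) is smooth, \(\|h\|_0=0\), and
\(\|h\|_G\leq2\). The bound on \(1/h\) follows from
\(a_{j+1}\leq C2^{j\nu}\) and \(2^j\leq2/|x|\).

The last assertion is trivial for \(x=0\). If \(|z|>4|x|>0\), then
\(j=j(x)\geq4\) and \(i=j(z)\leq j-2\). Hence
\(a_j-a_{i+1}\geq2^{(j-1)\nu}\geq2^{j\nu}/2\), and \eqref{eqh} gives
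\(\|h\|_x\|1/h\|_z\leq\exp(-2^{j\nu}/4)\leq e^{-1/4}<4/5\).
\end{proof}

\subsection{Small divisors}

The only small divisors in the construction are the explicit functions
\[
d_k(x)=h(x+k\alpha)-h(x).
\]
For \(n\geq1\), let \(S_n^+=\{1,\ldots,q_n-1\}\) and \(S_n^-=-S_n^+\).

\begin{lemma}\label{lemdiv}
There is \(C_0\geq1\) such that the following hold for all \(n\geq1\),
\(x\in I_n\) and \(S\in\{S_n^+,S_n^-\}\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\|\chi_n\|_G\leq C_0^{q_{n-1}}\).
\item If \(k\in S\), \(m\geq0\) and \(x+k\alpha\notin J_{m+1}\), then
\(\|1/d_k\|_x\leq C_0^{q_m}\).
\item \(\prod_{k\in S}\|1/d_k\|_x\leq C_0^{q_n}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lemcut} and \eqref{eqloss}. Let \(k\in S\)
and \(z=x+k\alpha\). Since \(|z|>4|x|\), Lemma~\ref{lemh} and
Lemma~\ref{lemalg}(a), applied to \(1-h/h(\cdot+k\alpha)\), give
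\[
\|1/d_k\|_x\leq5\|1/h\|_z\leq\exp(C|z|^{-\nu}).
\]
In (b) we have \(|z|\geq\rho_{m+1}/8\), and \eqref{eqloss} applies. For (c),
the points \(k\alpha\), \(k\in S\cup\{0\}\), are \(\rho_n\)-separated. Since
\(|z|>\frac45|k\alpha|\), \(\rho_n>1/(2q_n)\) and \(\nu<1\),
\[
\sum_{k\in S}|x+k\alpha|^{-\nu}
\leq C\sum_{i=1}^{q_n}(i\rho_n)^{-\nu}
\leq Cq_n^\nu\sum_{i=1}^{q_n}i^{-\nu}\leq Cq_n .\qedhere
\]
\end{proof}

\section{The inductive step and convergence}

Set
\[
C_1=3C_0,\qquad \theta=C_1^3/\lambda,
\qquad\text{and assume}\quad\lambda\geq4C_1^4 .
\]
Then \(\theta\leq C_0\theta\leq1/12\). As the \(q_l\) are strictly increasing,
\(\sum_{l\geq m}\theta^{q_l}\leq2\theta^{q_m}\) for every \(m\geq0\).

Let \((e_k)_{k\in\Z}\) be the standard basis of the finitely supported
sequences. For \(V\colon\T\to\R\), write
\(\mathcal H_{V,x}=\lambda^{-1}H_{\alpha,\lambda V,x}-h(x)\), that is,
\[
(\mathcal H_{V,x}u)_k
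=\lambda^{-1}(u_{k+1}+u_{k-1})+\bigl(V(x+k\alpha)-h(x)\bigr)u_k .
\]
At scale \(n\) we construct a potential \(v_n\) and a sequence \(u^n(x)\),
\(x\in I_n\), normalized by
\begin{equation}\label{eqnorm}
u^n_0=1,\qquad u^n_k=0\quad\text{for }|k|\geq q_n .
\end{equation}
To \(u^n\) we attach a counterterm \(w_n\) and a boundary error \(b^n\):
\[
w_n=-\lambda^{-1}(u^n_1+u^n_{-1}),
\qquad
b^n=\lambda^{-1}\bigl(u^n_{q_n-1}e_{q_n}+u^n_{1-q_n}e_{-q_n}\bigr).
\]

\begin{proposition}\label{propind}
There are smooth real functions \(v_n\) on \(\T\) and \(u^n_k\) on \(I_n\),
for \(n\geq0\) and \(k\in\Z\), which satisfy \eqref{eqnorm}, \(v_0=h\), and
the following.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If \(V=v_n\) outside \(I_n\), then for \(x\in I_n\),
\[
\mathcal H_{V,x}u^n(x)=(V-h-w_n)(x)\,e_0+b^n(x).
\]
\item \(v_n=h+w_n\) on \(J_n\). If \(n\geq1\), then \(v_n=v_{n-1}\) outside
\(I_n\).
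\item For \(x\in I_n\) we have \(\|b^n\|_x\leq(C_1/\lambda)^{q_n}\). If
\(n\geq1\), then also
\[
\|u^n-u^{n-1}\|_x\leq\theta^{q_{n-1}},
\qquad
\|v_n-v_{n-1}\|_G\leq\lambda^{-1}\theta^{q_{n-1}} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For \(n=0\) we have \(u^0=e_0\), \(w_0=0\) and
\(b^0=\lambda^{-1}(e_1+e_{-1})\), and all claims are immediate. Let
\(n\geq1\), and assume the claims at all scales \(m<n\). Put \(V=v_{n-1}\). By
(C2), \(V=v_m\) outside \(I_m\), so (C1) applies to \(V\) at each of these
scales.

Let \(S\) be either \(S_n^+\) or \(S_n^-\). For \(y\in I_n\), let
\(M(y)=M_S(y)\) be the tridiagonal matrix obtained by restricting
\(\mathcal H_{V,y}\) to \(S\times S\). Fix \(x\in I_n\). In Steps~1 and~2, all
objects are functions of \(y\) in a small neighborhood of \(x\).

\smallskip
\noindent\emph{Step 1: An approximate eigenbasis.}
For \(k\in S\), let \(m=m(k)\) be the largest index with
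\(x+k\alpha\in J_m\). Translate the scale-\(m\) vector to the site \(k\):
\[
\psi^k(y)=\sum_l u^m_l(y+k\alpha)\,e_{k+l}.
\]
By Lemma~\ref{lemgeo}(b), \(m<n\) and \(\psi^k\) is supported in \(S\). By
(C3),
\begin{equation}\label{eqpsi}
\|\psi^k-e_k\|_x=\|u^m-u^0\|_{x+k\alpha}\leq2\theta\leq\tfrac14 .
\end{equation}
Translation by \(k\) conjugates \(\mathcal H_{V,y+k\alpha}+d_k(y)\) to
\(\mathcal H_{V,y}\). Moreover, \(h+w_m=v_m\) on the open set \(J_m\). Hence
(C1) gives
\[
M\psi^k=d_k\psi^k+R^k,
\]
where \(R^k(y)\) is the vector \(\bigl((V-v_m)e_0+b^m\bigr)(y+k\alpha)\),
translated by \(k\) and restricted to \(S\). By (C3),
\[
\|R^k\|_x\leq\|v_{n-1}-v_m\|_G+\|b^m\|_{x+k\alpha}\leq3\theta^{q_m}.
\]
The maximality of \(m\) means that \(x+k\alpha\notin J_{m+1}\), so
Lemma~\ref{lemdiv}(b) yields
\begin{equation}\label{eqR}
\|1/d_k\|_x\leq C_0^{q_m}\leq C_0^{q_{n-1}},
\qquad
\|R^k/d_k\|_x\leq3(C_0\theta)^{q_m}\leq\tfrac14 .
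\end{equation}

\smallskip
\noindent\emph{Step 2: The inverse and the determinant.}
Let \(\Psi\) and \(\Phi\) be the \(S\times S\) matrices with columns
\(\psi^k\) and \(\psi^k+R^k/d_k\), and let \(D=\diag(d_k)_{k\in S}\). Step~1
says that
\[
M\Psi=\Phi D,\qquad
\|\Psi-\Id\|_x\leq\tfrac14,\qquad \|\Phi-\Id\|_x\leq\tfrac12 .
\]
Thus \(\|\Psi\|_x\leq5/4\) and \(\|\Phi^{-1}\|_x\leq2\), and \(M\) is
invertible with \(M^{-1}=\Psi D^{-1}\Phi^{-1}\). From \eqref{eqR},
Lemma~\ref{lemalg}(b) and Lemma~\ref{lemdiv}(c) we obtain
\begin{equation}\label{eqM}
\|M^{-1}\|_x\leq\tfrac52\,C_0^{q_{n-1}},
\qquad
\|1/\det M\|_x\leq\bigl(\tfrac52\bigr)^{q_n-1}C_0^{q_n}.
\end{equation}
The matrix \(M\) does not depend on the indices \(m(k)\), and \(x\) was
arbitrary. So \(M^{-1}\) is smooth on \(I_n\), and \eqref{eqM} holds at every
point of \(I_n\).

\smallskip
\noindent\emph{Step 3: The new vector and the new potential.}
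Define \(u^n\) on \(I_n\) by \eqref{eqnorm} and
\[
u^n|_{S_n^\pm}=-\lambda^{-1}M_{S_n^\pm}^{-1}e_{\pm1},
\]
and set
\[
v_n=v_{n-1}+\chi_n(w_n-w_{n-1}).
\]
The function \(v_n\) is smooth on \(\T\). Since \(\chi_n=1\) on
\(J_n\subset J_{n-1}\), it satisfies (C2). By construction,
\((\mathcal H_{V,x}u^n(x))_k=0\) for \(0<|k|<q_n\). By Lemma~\ref{lemgeo}(a),
these equations involve the potential only outside \(I_n\), where
\(V=v_n\). The remaining coordinates of the identity in (C1) are the
definitions of \(w_n\) and \(b^n\). This proves (C1).

The off-diagonal entries of \(M\) next to the diagonal equal
\(\lambda^{-1}\), so Cramer's rule gives
\[
u^n_{\pm(q_n-1)}=\frac{(-\lambda)^{1-q_n}}{\det M_{S_n^\pm}} .
\]
By \eqref{eqM},
\(\|b^n\|_x\leq2(\frac52)^{q_n-1}(C_0/\lambda)^{q_n}
\leq(C_1/\lambda)^{q_n}\).

Finally, \(u^n-u^{n-1}\) is supported in \(S_n^+\cup S_n^-\). Subtracting the
identities (C1) at scales \(n\) and \(n-1\) gives
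\(M_S(u^n-u^{n-1})|_S=-b^{n-1}|_S\) for both choices of \(S\). Therefore
\[
\|u^n-u^{n-1}\|_x
\leq\tfrac52\,C_0^{q_{n-1}}(C_1/\lambda)^{q_{n-1}}
\leq(C_1^2/\lambda)^{q_{n-1}}\leq\theta^{q_{n-1}} .
\]
Together with Lemma~\ref{lemdiv}(a), this gives
\[
\|v_n-v_{n-1}\|_G
\leq C_0^{q_{n-1}}\lambda^{-1}(C_1^2/\lambda)^{q_{n-1}}
\leq\lambda^{-1}\theta^{q_{n-1}},
\]
which completes (C3).
\end{proof}

Summing the last bound in (C3) and using (C2), we obtain the potential.

\begin{corollary}\label{cor}
The functions \(v_n\) converge in \(\|\cdot\|_G\) to a function
\(v\in G^{\mathfrak s}(\T,\R)\). For every \(n\geq0\), we have \(v=v_n\)
outside \(I_n\) and
\[
\|v-v_n\|_G\leq2\lambda^{-1}\theta^{q_n}.
\]
In particular, \(\|v-h\|_G\leq2C_1^3\lambda^{-2}\) and \(\sup|v|\leq2\).
\end{corollary}

\section{Lyapunov exponent bounds and proof of Theorem~\ref{thm}}

Let \(v\) be the potential of Corollary~\ref{cor}. We consider only energies
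\(E\in[0,\lambda]\), for which \(\|A_{v,E}\|\leq4\lambda\) everywhere. The
next lemma restates the construction in terms of transfer matrices.

\begin{lemma}\label{lemvec}
Let \(n\geq1\), \(q=q_n\), \(x\in J_n\) and \(E=\lambda h(x)\). Put
\(X=A^{(q)}_{v,E}(x)\) and \(Y=A^{(q)}_{v,E}(x-q\alpha)\). There is a unit
vector \(\xi\in\R^2\) such that
\[
\|Y^{-1}\xi\|\leq\lambda(C_1/\lambda)^q\leq1,
\qquad
\|X\xi\|\leq C^q .
\]
\end{lemma}

\begin{proof}
Write \(u=u^n(x)\). By (C1) with \(V=v\), the matrix \(A_{v,E}(x+k\alpha)\)
sends \((u_k,u_{k-1})^{\mathsf T}\) to \((u_{k+1},u_k)^{\mathsf T}\) for
\(0<|k|<q\). By (C3) and \(q\geq2\),
\[
|u_{\pm(q-1)}|\leq\lambda(C_1/\lambda)^q\leq1 .
\]
Let \(\zeta=(1,u_{-1})^{\mathsf T}\). The matrix \(A_{v,E}(x-q\alpha)\) sends
\((0,-u_{1-q})^{\mathsf T}\) to
\((u_{1-q},0)^{\mathsf T}=(u_{1-q},u_{-q})^{\mathsf T}\). Hence
\(Y^{-1}\zeta=(0,-u_{1-q})^{\mathsf T}\).

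At the site \(0\), (C2) gives
\(A_{v,E}(x)\zeta=(u_1+\delta,u_0)^{\mathsf T}\) with
\(\delta=\lambda(v_n-v)(x)\), and \(|\delta|\leq2\theta^q\) by
Corollary~\ref{cor}. Therefore
\[
\|X\zeta\|\leq|u_{q-1}|+2\theta^q(4\lambda)^{q-1}\leq1+(4C_1^3)^q .
\]
Since \(\|\zeta\|\geq1\), we may take \(\xi=\zeta/\|\zeta\|\).
\end{proof}

\subsection{Lower bound at zero energy}

One phase is enough here, because for an irrational rotation the Lyapunov
exponent bounds the growth of transfer matrices uniformly. This fact is well
known (see Furman \cite{Furman}), and we include the argument.

\begin{proposition}\label{proplow}
\(L_v(0)\geq\log\lambda-\log C_1\).
\end{proposition}

\begin{proof}
Write \(f_N=\log\|A^{(N)}_{v,0}\|\geq0\). Since \(0\in J_n\) and \(h(0)=0\),
Lemma~\ref{lemvec} and \(1\leq\|Y\|\,\|Y^{-1}\xi\|\) give
\[
f_{q_n}(-q_n\alpha)\geq q_n\log(\lambda/C_1)-\log\lambda .
\]
Fix \(p\geq1\). Cut a product of length \(N\) at the times in one residue
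class modulo \(p\), and average over the \(p\) classes. This gives, for every
\(y\in\T\),
\[
f_N(y)\leq\frac1p\sum_{k=0}^{N-1}f_p(y+k\alpha)+2p\log(4\lambda).
\]
Birkhoff averages of the continuous function \(f_p\) converge uniformly to its
integral. Taking \(N=q_n\), \(y=-q_n\alpha\) and \(n\to\infty\), we get
\(\log(\lambda/C_1)\leq p^{-1}\int_\T f_p\). Now apply \eqref{eqLE}.
\end{proof}

\subsection{Upper bounds at the plateau energies}

For \(n\geq1\), define the integer \(j_n\) by
\(2^{1-j_n}\leq\rho_n/8<2^{2-j_n}\).

\begin{proposition}\label{propup}
For every \(n\geq1\), the energy \(E=\lambda\exp(-a_{j_n})\) satisfies
\[
L_v(E)\leq\tfrac{191}{192}\log(C\lambda).
\]
\end{proposition}

\begin{proof}
Let \(q=q_n\) and \(P=P_{j_n}\). By \eqref{eqplat} and \eqref{eqCF}, we have
\(P\subset J_n\), \(\lambda h=E\) on \(P\), and
\(\Leb(P)>\rho_n/32>1/(64q)\).

Take \(x\in P\), let \(X,Y,\xi\) be as in Lemma~\ref{lemvec}, and let
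\(\perp\) denote rotation by \(\pi/2\). Since \(\det Y=1\), we have
\(Y^{\mathsf T}\xi^\perp=(Y^{-1}\xi)^\perp\). Inserting
\(\Id=\xi\xi^{\mathsf T}+\xi^\perp(\xi^\perp)^{\mathsf T}\) between \(X\) and
\(Y\) gives
\begin{equation}\label{eqcancel}
\|A^{(2q)}_{v,E}(x-q\alpha)\|=\|XY\|
\leq\|X\xi\|\,\|Y\|+\|X\|\,\|Y^{-1}\xi\|\leq(C\lambda)^q .
\end{equation}

The set \(J_n\) is an interval of length \(\rho_n/4\). By \eqref{eqCF}, the
sets \(P-k\alpha\), \(q\leq k<2q\), are thus pairwise disjoint, and their
union \(\mathcal T\) has measure greater than \(1/64\). For
\(y\in\mathcal T\), the product \(A^{(3q)}_{v,E}(y)\) consists of a block of
the form \eqref{eqcancel} and \(q\) further factors. So, with \(C\geq4\), its
norm is at most \((C\lambda)^{2q}\) on \(\mathcal T\) and at most
\((C\lambda)^{3q}\) everywhere. Taking \(N=3q\) in \eqref{eqLE}, we find
\[
L_v(E)\leq\bigl(1-\tfrac13\Leb(\mathcal T)\bigr)\log(C\lambda)
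\leq\tfrac{191}{192}\log(C\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm}]
For \(\lambda\geq4C_1^4\), Corollary~\ref{cor} provides
\(v\in G^{\mathfrak s}(\T,\R)\) with \(\sup|v|\leq2\).
Proposition~\ref{proplow} is the required lower bound, with
\(\varepsilon_\lambda=\log C_1/\log\lambda\). Since \(j_n\) is nondecreasing
and tends to infinity, the distinct values of \(\lambda\exp(-a_{j_n})\) form a
sequence \(E_j\downarrow0\). For large \(\lambda\), Proposition~\ref{propup}
gives \(L_v(E_j)\leq(1-\frac1{200})\log\lambda\) for all \(j\). Once
\(\varepsilon_\lambda<1/200\), the two bounds show that \(L_v\) is
discontinuous at \(0\).
\end{proof}

\end{document}
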